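\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[An $L^2$ fundamental principle]{Integral representation with convex weights and an $L^2$ fundamental principle}
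\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A26, 32A27, 35E10, 35E20, 35N05}
\keywords{integral representation, division and interpolation, fundamental principle, overdetermined system, convex domain}

\begin{document}

\begin{abstract}
We construct division-interpolation formulas for polynomial modules that lose nothing in weighted $L^2$-norms. It follows that an arbitrary system of differential equations with constant coefficients is solvable in weighted $L^2$ on a bounded convex domain as soon as it is solvable, with square summable norms, on the sets of a Whitney type covering. The constant does not depend on the coefficients. We also obtain a Plancherel type version of the Ehrenpreis--Palamodov fundamental principle, and a necessary and sufficient condition on the symbol for $L^2$-solvability.
\end{abstract}

\maketitle

\section{Introduction}

Let $\J$ be a coherent ideal sheaf in a domain in $\C^n$. The currents annihilated by $\J$ compute the moderate cohomology of $\J$, and in \cite{SK} Samuelsson Kalm gives an integral formula for the canonical representatives of Dickenstein and Sessa, \cite{DS}. The kernel is built from a residue current $R$, \cite{AW}, Hefer forms $H$, and a weight $g$. Kernels of this kind were devised in order to solve division and interpolation problems with bounds, see \cite{Be} and \cite{A2}. The model problem is the fundamental principle of Ehrenpreis and Palamodov, \cite{E}, \cite{Pa}. Let $P$ be an $r\times m$ matrix of polynomials of degree at most $d$ and let $\Omega\subset\R^n$ be convex. The principle says that
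\begin{equation}\label{system}
P(\partial)u=f
\end{equation}
is solvable in $\Omega$ if $f$ is \emph{compatible}, i.e., if $a(\partial)f=0$ for all polynomial rows $a$ with $aP=0$, and that all solutions of the homogeneous system are superpositions of exponential solutions.

The classical proofs, cf.\ \cite[Sections~7.6--7.7]{Hscv}, as well as the explicit versions in \cite{BP} and \cite{AW}, lose a power of $1+|\zeta|$ in the estimates of the Fourier--Laplace transforms. In the explicit formulas the loss comes from the order of $R$. These results therefore do not tell when \eqref{system} can be solved in a given norm up to the boundary. The main objective of this paper is to remove the loss.

From now on $\Omega\subset\R^n$ is a bounded convex domain, $\varrho$ is the distance to $\partial\Omega$, and $\psi$ is a convex function in $\Omega$, extended by $+\infty$. For $x\in\Omega$ we set
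\begin{equation*}
B_x=\{v\in\R^n;\ \psi(x+v)+\psi(x-v)\leq 2\psi(x)+1\}.
\end{equation*}
If $\psi=0$ then $x+B_x$ is the largest subset of $\Omega$ that is symmetric about $x$. In a ball it has width about $\varrho$ in the normal direction and about $\sqrt{\varrho}$ in the tangential directions. We say that
\begin{equation*}
w(x)=e^{-2\psi(x)}|B_x|^{\beta}\varrho(x)^{\alpha}
\end{equation*}
is \emph{admissible} in each of the following two cases:
\begin{itemize}
\item[(A)] $\beta\geq 1$ and $\alpha\geq 0$, with $\Omega$ and $\psi$ arbitrary;
\item[(B)] $\Omega$ is strongly convex, i.e., has $C^2$ boundary of positive curvature, $\psi=0$, $\beta=0$, and $\alpha>0$.
\end{itemize}
For $\beta=1$ and $\alpha=0$, $w(x)$ is comparable to $(e^{-\psi}*e^{-\psi})(2x)$. Thus (A) covers the convolution square of every compactly supported log-concave function.

\begin{theorem}\label{main}
Let $w$ be admissible, let $0<\kappa<1$, and let $\{U_j\}$ be a countable family of open subsets of $\Omega$ such that each set $x+\kappa B_x$ is contained in some $U_j$. Let $f$ be a distribution in $\Omega$ and assume that $P(\partial)u_j=f$ in $U_j$. If the sum in \eqref{mainest} is finite, then there is a solution $u$ of \eqref{system} in $\Omega$ such that
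\begin{equation}\label{mainest}
\int_{\Omega}|u|^2w\leq C\sum_j\int_{U_j}|u_j|^2w.
\end{equation}
In case \emph{(A)} the constant depends only on $n,m,d,\kappa,\alpha,\beta$. In case \emph{(B)} it also depends on $\Omega$.
\end{theorem}

One can choose the $U_j$ as ellipsoids, relatively compact in $\Omega$, with bounded overlap, and then the converse is trivial. Thus, for every system with constant coefficients, estimates up to the boundary are equivalent to interior estimates. Nothing is assumed about ellipticity or about the singularities of the characteristic variety. By adding the equations $u'=Q(\partial)u$ to the system one can include any derivatives $Q(\partial)u$ in the norms.

For the gradient, \eqref{mainest} is a Poincar\'e inequality of the type in \cite{BL} and \cite{BS}. For $\debar$ it is an estimate of the type in \cite{H65} and \cite{DF}. For a single equation there is the $L^2$-theory of H\"ormander, \cite{H55}, and Tr\`eves, \cite{Tr}. We are not aware of any earlier result of this kind for general systems.

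\smallskip

Theorem~\ref{main} is derived from a division-interpolation formula on the Fourier side. We write $\zeta=\eta+i\xi\in\C^n$ and $\hat h(\zeta)=\int e^{y\cdot\zeta}h(y)\,dy$. Let
\begin{equation*}
\varphi(\eta)=\log\int_\Omega e^{y\cdot\eta-\psi(y)}dy,\qquad x(\eta)=\varphi'(\eta),\qquad S(\eta)=\varphi''(\eta)^{1/2},
\end{equation*}
and set
\begin{equation*}
Q_\zeta(\kappa)=\{z\in\C^n;\ |S(\eta)(z-\zeta)|<\kappa\},\qquad
\nu(\zeta)=\frac{e^{-2x(\eta)\cdot\eta}\det S(\eta)}{w(x(\eta))}.
\end{equation*}
Let $\K\subset\C[\zeta]^m$ be the module generated by the rows of $P$ and let $\sK\subset\hol^m$ be the sheaf it generates. Integrals over $\C^n$ are with respect to Lebesgue measure $dV$.

\begin{theorem}\label{interpol}
Let $w$ be admissible and let $\{V_j\}$ be a countable family of open subsets of $\C^n$ such that each $Q_\zeta(\kappa)$ is contained in some $V_j$. Let $\phi$ be a section of $\hol^m/\sK$ over $\C^n$ with holomorphic representatives $\Phi_j$ in $V_j$. If the sum below is finite, then there is a function $h$ in $\Omega$ such that $\hat h$ represents $\phi$ and
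\begin{equation*}
\int_\Omega|h|^2/w\leq C\sum_j\int_{V_j}|\Phi_j|^2\nu.
\end{equation*}
Conversely, $\int|\hat h|^2\nu\leq C\int_\Omega|h|^2/w$ for all $h$. The constant depends on the same data as in Theorem~\ref{main}.
\end{theorem}

Assume now that the $V_j$ are bounded and have bounded overlap. Let $\N_j$ be the space of $\mu\in L^2(V_j)^m$ such that $\int\Phi\,\mu=0$ for all square integrable sections $\Phi$ of $\sK$ over $V_j$. If $\mu\in\N_j$ then $\int e^{y\cdot\zeta}\mu(\zeta)$ is an entire solution of $P(\partial)u=0$. It vanishes unless $V_j$ meets the characteristic variety, i.e., the support of $\hol^m/\sK$.

\begin{theorem}\label{fund}
The solutions of $P(\partial)u=0$ in $L^2(\Omega,w)$ are precisely the sums
\begin{equation*}
u(y)=\sum_j\int_{V_j}e^{y\cdot\zeta}\mu_j(\zeta),\qquad \mu_j\in\N_j,\quad \sum_j\int_{V_j}|\mu_j|^2/\nu<\infty.
\end{equation*}
The series converges in $L^2(\Omega,w)$, and $\int|u|^2w$ is comparable to the infimum of $\sum_j\int|\mu_j|^2/\nu$ over all such representations.
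\end{theorem}

If $m=1$ and $\sK=\J\neq0$, then, by the division formula in \cite{AW}, each $\mu_j$ acts on entire functions as a compactly supported current annihilated by $\J$. So Theorem~\ref{fund} describes exactly which series of such moderate cohomology classes correspond to $L^2$-solutions.

Our last theorem characterizes $L^2$-solvability in terms of the symbol. The number $d'$ comes from Lemma~\ref{uniform} below and depends only on $n,m,d$.

\begin{theorem}\label{criterion}
Let $w_0$ and $w_1$ be admissible weights with the same $\psi$ and set $\tau=(w_1/w_0)^{1/2}$. The following are equivalent.
\begin{itemize}
\item[(i)] For each compatible $f\in L^2(\Omega,w_1)$ there is a solution $u\in L^2(\Omega,w_0)$ of \eqref{system}.
\item[(ii)] There are $\kappa,C>0$ such that for each $\zeta\in\C^n$ and each $p\in\K$ of degree at most $d'$ there is a holomorphic row $a$ in $Q_\zeta(\kappa)$ with
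\begin{equation*}
aP=p,\qquad \sup_{Q_\zeta(\kappa)}|a|\leq C\,\tau(x(\eta))\sup_{Q_\zeta(1)}|p|.
\end{equation*}
\end{itemize}
\end{theorem}

\begin{remark}
The weight $w=1$ is not admissible, and the last estimate in Theorem~\ref{interpol} fails for it already when $\Omega$ is an interval. We prove that Theorem~\ref{main} nevertheless holds with $w=1$ for elliptic systems in strongly convex domains, see Corollary~\ref{elliptic}. We do not know whether it does so in general.
\end{remark}

The idea of the proofs is to replace the current $HR$ by a smooth form that is adapted to each ellipsoid $Q_\zeta$ and has bounds independent of $\zeta$. It is combined with an average of exponential weights of the type in \cite{BP}. The resulting formula is a decomposition into wave packets supported in the sets $x+\kappa B_x$.

The local input is a division theorem that is uniform over all modules generated in bounded degree. It is a variant of \cite[Theorem~C]{DFT}, and we derive it from Douady's privileged neighborhoods. In \cite{DFT} such a theorem is combined with a \v{C}ech descent on projective space to prove the homogeneous Arveson--Douglas conjecture; see \cite{DFT2} for ungraded modules. The geometry of $\varphi$ that we use is that of the entropic barrier, \cite{BE}.

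\section{Convex functions and weighted integral formulas}

\subsection{Ellipsoids associated to a convex function}
We usually write $x$ and $S$ for $x(\eta)$ and $S(\eta)$. Notice that $x$ and $S^2$ are the mean and the covariance of the probability density $e^{y\cdot\eta-\psi(y)-\varphi(\eta)}$. For $y\in\Omega$ the strictly convex function $\varphi(\eta)-y\cdot\eta$ tends to $\infty$ with $|\eta|$. Hence $\eta\mapsto x(\eta)$ is a diffeomorphism $\R^n\to\Omega$, with Jacobian $(\det S)^2$. We let $\B$ denote the unit ball, real or complex, and set
\begin{equation*}
G(y,\eta)=\psi(y)-\psi(x)-\eta\cdot(y-x).
\end{equation*}

\begin{lemma}\label{geom}
Write $y=x+St$. The following holds with constants $c,C>0$ that depend only on $n$.
\begin{itemize}
\item[(a)] $G(y,\eta)\geq c|t|-C$ for all $t$, and $G(y,\eta)\leq C$ if $|t|\leq c$. Moreover, $e^{\varphi(\eta)}\approx e^{x\cdot\eta-\psi(x)}\det S$.
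\item[(b)] $B_y\subset C(C+G(y,\eta))S\B$ for all $y\in\Omega$, and $B_y\supset cS\B$ if $|t|\leq c$.
\item[(c)] $\|S^{-1}\partial_\theta S\|\leq C|S\theta|$ for $\theta\in\R^n$. If $|S(\eta'-\eta)|\leq c$, then $|S\theta|/2\leq|S(\eta')\theta|\leq2|S\theta|$, $|S^{-1}(x(\eta')-x)|\leq4|S(\eta'-\eta)|$, and $|\varphi(\eta')-\varphi(\eta)-x\cdot(\eta'-\eta)|\leq1$.
\item[(d)] $G(x(\eta'),\eta)\geq c|S(\eta')(\eta-\eta')|-C$ for all $\eta,\eta'$.
\end{itemize}
In addition, with a constant that depends on $\Omega$ and $\psi$,
\begin{equation}\label{crude}
\|S(\eta)^{-1}\|\lesssim1+|\eta|.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $t$ our density becomes a log-concave density $\rho$ with mean $0$ and covariance $I$. It satisfies $\rho(t)=\rho(0)e^{-G}$ and $\rho(0)=e^{x\cdot\eta-\psi(x)-\varphi}\det S$. Any such density is at most $C$ everywhere and at least $c$ for $|t|\leq c$, see \cite[Theorem~5.14]{LV}. Since the mass is $1$, log-concavity then gives $\rho(t)\leq Ce^{-c|t|}$. This proves (a).

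If $v=Ss\in B_y$, then $G(y+v,\eta)+G(y-v,\eta)\leq2G(y,\eta)+1$, and (a) gives the first part of (b). If $t$ and $s$ are small, then by (a) the second difference $\psi(y+Ss)+\psi(y-Ss)-2\psi(y)$ is bounded. It is convex in $s$ and vanishes at $s=0$, so the second part follows.

The third derivatives of $\varphi$ are the third central moments of the density. Thus $|\varphi'''(\theta,\theta',\theta'')|\leq C|S\theta||S\theta'||S\theta''|$, and the second sentence of (c) follows by integration along the segment from $\eta$ to $\eta'$. In a basis where $S$ is diagonal with entries $s_j$, the entries of $\partial_\theta S$ are $\varphi'''(\theta,e_j,e_k)/(s_j+s_k)$. This gives the first sentence.

For (d), let $y=x(\eta')$ and $v\in cS(\eta')\B$. By (a),
\begin{equation*}
-C\leq G(y+v,\eta)=G(y,\eta)+G(y+v,\eta')-(\eta-\eta')\cdot v\leq G(y,\eta)+C-(\eta-\eta')\cdot v,
\end{equation*}
and we take the supremum over $v$. Finally, $G(y,\eta)\lesssim1+|\eta|$ for $y$ in a fixed ball $B_0\Subset\Omega$. By (a), $B_0\subset x+C(1+|\eta|)S\B$, which gives \eqref{crude}.
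\end{proof}

Given $\kappa$, we fix a small $c_1\leq1$ such that $M_\eta:=\{x+St;\ |t|\leq c_1\}$ is contained in $x+\kappa B_x$, and we let $d\lambda=\det S\,d\eta$. If $y=x(\eta')$ is in $M_\eta$, then $\det S(\eta)\approx|B_y|\approx\det S(\eta')$ by (b), and $|S(\eta')(\eta-\eta')|\leq C$ by (a) and (d). Hence
\begin{equation}\label{overlap}
\lambda\{\eta;\ y\in M_\eta\}\leq C,\qquad y\in\Omega.
\end{equation}

Write $w=e^{-2\psi}\gamma$. Since $\varrho$ is concave and $x+cS\B\subset\Omega$, we have $\varrho(x+St)\leq(1+C|t|)\varrho(x)$, and $\varrho\approx\varrho(x)$ on $M_\eta$. Together with (a) and (b) this shows that $\gamma\approx\gamma(x)$ on $M_\eta$ and that
\begin{equation}\label{slow1}
w(y)e^{2y\cdot\eta}\approx w(x)e^{2x\cdot\eta},\qquad y\in M_\eta.
\end{equation}
By (a) we have $\nu\approx e^{-2\varphi}(\det S)^3/\gamma(x)$. So, by (c), there is a $c_0>0$ such that
\begin{equation}\label{slow2}
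\nu(z)\approx\nu(\zeta)e^{-2x\cdot\re(z-\zeta)},\qquad z\in Q_\zeta(c_0).
\end{equation}
Notice that $w$ is bounded, so $\hat h$ is entire if $h\in L^2(\Omega,1/w)$. We write $\|\cdot\|_w$ and $\|\cdot\|_{1/w}$ for the norms in $L^2(\Omega,w)$ and $L^2(\Omega,1/w)$.

\begin{lemma}\label{planch}
If $w$ is admissible, then $\int|\hat h|^2\nu\leq C\|h\|_{1/w}^2$.
\end{lemma}

\begin{proof}
By Plancherel's formula in $\xi$ it suffices to bound
\begin{equation*}
I(y)=\int e^{2(y-x)\cdot\eta}\frac{w(y)}{w(x)}\,d\lambda(\eta)=\int e^{-2G(y,\eta)}\frac{\gamma(y)}{\gamma(x)}\det S\,d\eta.
\end{equation*}
In case (A), Lemma~\ref{geom} (a) and (b) give
\begin{equation*}
\frac{\gamma(y)}{\gamma(x)}\det S\lesssim|B_y|(C+G)^{n(\beta-1)+\alpha}\lesssim|B_y|e^{G}.
\end{equation*}
By (d) and (b) we have $\int e^{-G}d\eta\lesssim1/|B_y|$, and so $I(y)\lesssim1$.

In case (B), let $H_\Omega$ be the support function of $\Omega$. By (a), $0\leq H_\Omega(\eta)-x\cdot\eta\leq C$ and
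\begin{equation*}
\det S\approx\int_\Omega e^{y\cdot\eta-H_\Omega(\eta)}dy\lesssim(1+|\eta|)^{-(n+1)/2}.
\end{equation*}
By \eqref{crude}, $\varrho(x)\gtrsim(1+|\eta|)^{-1}$. If $\theta$ is the outer unit normal at a boundary point closest to $y$, then $H_\Omega(\eta)-y\cdot\eta\gtrsim|\eta|\big(\varrho(y)+|\eta/|\eta|-\theta|^2\big)$. In polar coordinates we thus get
\begin{equation*}
I(y)\lesssim\varrho(y)^\alpha\int_0^\infty e^{-cs\varrho(y)}(1+s)^{\alpha-1}ds\lesssim1.\qedhere
\end{equation*}
\end{proof}

\subsection{Weighted integral formulas}
We use the formalism of \cite{A1}. For fixed $z\in\C^n$, let $\delta$ be interior multiplication by $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$ and let $\nabla=\delta-\debar$. We consider forms $\Theta=\Theta_0+\cdots+\Theta_n$ in $\zeta$, where $\Theta_k$ has bidegree $(k,k)$. If $\Theta$ is smooth with compact support and $\nabla\Theta=0$, then, by \cite{A1},
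\begin{equation}\label{rep}
\int\Theta_n=\Theta_0|_{\zeta=z}.
\end{equation}
A scalar form $g$ with $\nabla g=0$ and $g_0|_{\zeta=z}=1$ is a \emph{weight}. Forms at the point $\zeta$ will be measured in the Hermitian metric $v\mapsto|S(\eta)v|$. If the coefficients of $\Theta$ are polynomials in $z$, then $|\Theta|_\zeta$ denotes the supremum of this norm over $z\in Q_\zeta(1)$, and
\begin{equation*}
\|\Theta\|^2=\int|\Theta|_\zeta^2\,\nu.
\end{equation*}

We need two weights. Let $\chi\geq0$ be a test function in $\{t\in\R^n;\ |t|<c_1\}$ with integral $1$, let $q_t=(2\pi i)^{-1}(x+St)\cdot d\zeta$, and set
\begin{equation*}
g=\int e^{-\nabla q_t}\chi(t)\,dt=\int e^{(x+St)\cdot(z-\zeta)}\sum_{k=0}^n\frac{(\debar q_t)^k}{k!}\,\chi(t)\,dt.
\end{equation*}
The form $\debar q_t$ is affine in $t$. It has bounded coefficients in our metric, since by Lemma~\ref{geom} (c)
\begin{equation*}
|S^{-1}\partial_\theta(x+St)|=|S\theta+S^{-1}(\partial_\theta S)t|\lesssim(1+|t|)|S\theta|.
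\end{equation*}

Next, let $\chi_R(\zeta)=\chi_1(\zeta/R)$, where $\chi_1$ is a test function in $2\B$ that is $1$ in $\B$. With $s=\bar\zeta\cdot d\zeta/(2\pi i(|\zeta|^2-\bar\zeta\cdot z))$, the form
\begin{equation*}
g^R=\chi_R-\debar\chi_R\wedge\sum_{k=1}^n s\wedge(\debar s)^{k-1}
\end{equation*}
is a compactly supported weight that is holomorphic for $|z|<R$. For $|z|\leq R/2$ the Euclidean norm of $g^R_k$ is $O(R^{-2k})$. By \eqref{crude}, $g^R$ is therefore bounded in our metric, uniformly for $R\geq1$.

\begin{lemma}\label{synth}
Let $\Theta$ be a form with values in the $\C^m$-valued polynomials in $z$ of degree at most $e$, and assume that $\|\Theta\|<\infty$. Then $\int(\Theta\wedge g\wedge g^R)_n$ tends locally uniformly to $\int(\Theta\wedge g)_n$ as $R\to\infty$. The limit equals $\hat h(z)$, where $h=\int h_\eta\,d\lambda(\eta)$, $h_\eta$ has support in $M_\eta$, and
\begin{equation}\label{synthest}
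\|h\|_{1/w}^2\lesssim\int\|h_\eta\|^2_{1/w}\,d\lambda(\eta)\lesssim\|\Theta\|^2.
\end{equation}
If $\Theta$ takes values in $\K$, then $\int h_\eta v=0$ for every $L^2$-solution $v$ of $P(\partial)v=0$ in a neighborhood of $M_\eta$.
\end{lemma}

\begin{proof}
Integrating by parts in $t$ we see that, for every $L$, the norm of $g$ is at most
\begin{equation*}
C_L(1+|S(z-\zeta)|)^{-L}\sup_{y\in M_\eta}e^{y\cdot\re(z-\zeta)}.
\end{equation*}
Let $z$ be in a compact set. By \eqref{slow1} and since $w$ is bounded, the supremum is $\lesssim(\nu/\det S)^{1/2}$. A form of top degree and norm $1$ is comparable to $(\det S)^2dV$. Hence, uniformly in $R$,
\begin{equation*}
|(\Theta\wedge g\wedge g^R)_n|\lesssim|\Theta|_\zeta\,\nu^{1/2}\cdot(\det S)^{3/2}(1+|S(\xi-\im z)|)^{-n}\,dV.
\end{equation*}
The square of the second factor has integral $C\int(\det S)^2d\eta=C|\Omega|$. The first claim now follows by dominated convergence and Montel's theorem. We also see that $\int(\Theta\wedge g)_n$ is continuous with respect to $\|\Theta\|$. Since $h_\eta$ will depend linearly on $\Theta$, we may assume in the rest of the proof that $\Theta$ has compact support.

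We have
\begin{equation*}
(\Theta\wedge g)_n=\sum_{|\sigma|\leq n}p_\sigma(\zeta,z)\int e^{(x+St)\cdot(z-\zeta)}t^\sigma\chi(t)\,dt\ (\det S)^2dV,
\end{equation*}
where the $p_\sigma(\zeta,\cdot)$ are linear combinations of the coefficients of $\Theta$ and $|p_\sigma|\lesssim|\Theta|_\zeta$ in $Q_\zeta(1)$. With $t=S^{-1}(y-x)$, the sum is the transform of the test function
\begin{equation}\label{packet}
\frac{1}{\det S}\sum_\sigma p_\sigma(\zeta,-\partial_y)\big(e^{-y\cdot\zeta}t^\sigma\chi(t)\big)
=\frac{e^{-y\cdot\zeta}}{\det S}\sum_\sigma p_\sigma(\zeta,\zeta-S^{-1}\partial_t)\big(t^\sigma\chi(t)\big).
\end{equation}
The last sum equals $\sum_\ell c_\ell(\zeta)b_\ell(t)$, where $b_\ell$ is a fixed finite family of derivatives of the $t^\sigma\chi$, and $|c_\ell(\zeta)|\lesssim|\Theta|_\zeta$. Thus $\int(\Theta\wedge g)_n$ is the transform of $h=\int h_\eta\,d\lambda$, where
\begin{equation*}
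h_\eta(y)=e^{-y\cdot\eta}\sum_\ell b_\ell(t)\int c_\ell(\eta+i\xi)e^{-iy\cdot\xi}d\xi.
\end{equation*}
By \eqref{slow1} and Plancherel's formula,
\begin{equation*}
\|h_\eta\|^2_{1/w}\approx\frac{e^{-2x\cdot\eta}}{w(x)}\int|h_\eta|^2e^{2y\cdot\eta}dy\lesssim\frac{e^{-2x\cdot\eta}}{w(x)}\int|\Theta|^2_{\eta+i\xi}\,d\xi.
\end{equation*}
This gives the second inequality in \eqref{synthest}. The first one follows from \eqref{overlap} and the Cauchy--Schwarz inequality. Finally, if $p_\sigma(\zeta,\cdot)\in\K$, then $p_\sigma(\zeta,\partial)v=0$, and so \eqref{packet} annihilates $v$.
\end{proof}

\section{Forms associated to a polynomial module}

\begin{lemma}\label{uniform}
Given $n,m,d$ there are $d',c,C$ with the following property. If $\N\subset\C[\zeta]^m$ is a submodule generated by elements of degree at most $d$, then there are $p_1,\ldots,p_s\in\N$, $s\leq C$, of degree at most $d'$ and with $\sup_\B|p_i|\leq1$, such that every section $\theta$ of $\hol\N$ over $\B$ can be written $\theta=\sum c_ip_i$ in $c\B$, where the $c_i$ are holomorphic and $\sup_{c\B}|c_i|\leq C\sup_\B|\theta|$.
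\end{lemma}

\begin{proof}
Suppose not, and let $\N^j$ be a module for which the statement fails with $(d',c,C)=(j,1/j,j)$. Let $\Pi_k$ be the space of polynomials of degree at most $k$. For $k\geq d$, let $W_k^j\subset\Pi_k^m$ be the span of $\Pi_{k-d}\cdot(\N^j\cap\Pi_d^m)$. Passing to a subsequence we may assume that, for each $k$, $W_k^j$ converges to a subspace $W_k$ in a Grassmannian. Then $\Pi_1W_k\subset W_{k+1}$, so $\oplus_kW_k$ is a graded submodule of a finite module over the Noetherian ring $\oplus_k\Pi_k\simeq\C[\zeta_0,\ldots,\zeta_n]$. Hence there is a $d'\geq d$ such that $W_{d'+k}=\Pi_kW_{d'}$ for all $k\geq0$.

Choose bases $p_1^j,\ldots,p_s^j$ of $W^j_{d'}$ that converge to a basis of $W_{d'}$. Let $F^j$ be the matrix $(c_i)\mapsto\sum c_ip_i^j$ and let $F=\lim F^j$. The maps $F^j\colon\Pi_k^s\to W^j_{d'+k}$ and $F\colon\Pi_k^s\to W_{d'+k}$ are surjective, so they have the same rank for large $j$. Thus every polynomial syzygy of $F$ is a limit of syzygies of $F^j$ of the same degree. If $Z$ is a matrix whose columns generate the polynomial syzygies of $F$, we therefore have polynomial matrices $Z^j\to Z$ such that $F^jZ^j=0$.

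By flatness, $Z$ also generates the analytic syzygies of $F$. We now use Douady's theorem on privileged neighborhoods, \cite[\S7]{Do}. It gives a compact polycylinder $K\subset\B$ with $0$ in its interior and with the following property. If $A$ is the Banach algebra of functions that are continuous on $K$ and holomorphic in the interior, then the sequence $A^{s'}\to A^s\to A^m$ given by $Z$ and $F$ is exact, and both maps have complemented kernels and closed complemented ranges. Hence there are bounded operators $L_0,L_1$ such that $L_0F+ZL_1=I$ on $A^s$.

For large $j$ the operator $T_j=L_0F^j+Z^jL_1$ satisfies $\|T_j-I\|\leq1/2$. It maps the closed subspace $\ker F^j$ into itself, and by the Neumann series so does $T_j^{-1}$. If $\theta$ is a section of $\hol\N^j$ over $\B$, then $\theta=F^ju$ for some $u\in A^s$ by Cartan's Theorem~B. In
\begin{equation*}
u=T_j^{-1}L_0\theta+T_j^{-1}Z^jL_1u
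\end{equation*}
the last term is in $\ker F^j$, and so $\theta=F^jT_j^{-1}L_0\theta$. Thus the statement holds for all large $j$ with constants independent of $j$, which is a contradiction.
\end{proof}

Let $\M$ be either $\K$ or $\C[z]^m$, considered as a module of polynomials in $z$, and let $\M_e$ be the space of its elements of degree at most $e$. For $k\geq0$, let $C_k(U,\M_e)$ be the space of holomorphic $k$-forms in $\zeta\in U$ with values in $\M_e$. Let $C_{-1}(U,\M_e)$ be the space of sections of $\hol\M$ over $U$. We define $D\theta=\delta\theta$ if $k\geq1$, $D\theta(\zeta)=\theta(\zeta,\zeta)$ if $k=0$, and $D\theta=0$ if $k=-1$. Then $D$ is $\hol_\zeta$-linear and $D^2=0$. In the next lemma the norms are suprema over $\zeta\in U$ and $z\in\B$, and the constants depend only on $n,m,d,e$.

\begin{lemma}\label{koszul}
For each $e$ there are $e',c,C$ such that the following holds for $k\geq-1$.
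\begin{itemize}
\item[(a)] If $\Xi\in C_k(\B,\M_e)$ and $D\Xi=0$, then $\Xi=D\theta$ for some $\theta\in C_{k+1}(c\B,\M_{e'})$ with $\|\theta\|\leq C\|\Xi\|$.
\item[(b)] If $\Xi'\in C_k(\B,\C[z]^m_e)$, $\Xi''\in C_k(\B,\K_e)$, and $D(\Xi'+\Xi'')=0$, then $\Xi'+\Xi''=D(\theta'+\theta'')$ for some $\theta'\in C_{k+1}(c\B,\C[z]^m_{e'})$ and $\theta''\in C_{k+1}(c\B,\K_{e'})$ with $\|\theta'\|\leq C\|\Xi'\|$ and $\|\theta''\|\leq C(\|\Xi'\|+\|\Xi''\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k=-1$, Lemma~\ref{uniform} gives $\Xi=\sum c_ip_i$, and we take $\theta=\sum c_i(\zeta)p_i(z)$.

Let $k\geq0$ and let $\N$ be the $\C[\zeta]$-module of $D$-closed $k$-forms with values in $\M_e$ that are polynomial in $\zeta$. In an orthonormal basis of $\M_e$, $\N$ is the syzygy module of a polynomial matrix of bounded size and degree. By Hermann's theorem, \cite{He}, it is generated in bounded degree, and by flatness $\Xi$ is a section of $\hol\N$. Lemma~\ref{uniform} gives $\Xi=\sum c_i(\zeta)p_i(\zeta,z)$, where the $p_i\in\N$ have bounded degrees and coefficients.

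Write $p_i=\sum_\ell p_i^\ell$, where $p_i^\ell$ is homogeneous of degree $\ell$ in $\zeta-z$. Its coefficients are multiples of $\zeta$-derivatives of $p_i$ at $\zeta=z$, and they are in $\M$ since $\M$ is a module. We have $\delta p_i^\ell=0$, and $p_i^0=0$ if $k=0$. By Cartan's formula, $\delta\partial_\zeta p_i^\ell=2\pi i(k+\ell)p_i^\ell$. Hence (a) holds with
\begin{equation*}
\theta=\sum_i c_i(\zeta)\sum_{k+\ell>0}\frac{\partial_\zeta p_i^\ell}{2\pi i(k+\ell)}.
\end{equation*}

For (b), notice that $D\Xi'=-D\Xi''$ is closed and takes values in $\K$. By (a), $D\Xi'=D\Xi'''$, where $\Xi'''$ takes values in $\K$ and $\|\Xi'''\|\lesssim\|\Xi'\|$. If $k=-1$ we take $\Xi'''=0$. Now apply (a) to $\Xi'-\Xi'''$ and to $\Xi''+\Xi'''$.
\end{proof}

The operator $D$ commutes with a complex affine change of variables applied to both $\zeta$ and $z$, and such a change preserves degrees. Hence Lemmas~\ref{uniform} and \ref{koszul} hold, \emph{with the same constants}, in every ellipsoid.

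We may assume that $\kappa\leq c_0$ is small. By Lemma~\ref{geom} (c) our metric is slowly varying. For each small $\epsilon>0$ there are therefore points $\zeta_i$ and a partition of unity $\{\omega_i\}$ with the following properties, see \cite[Theorem~1.4.10]{H1}. With $Q_i=Q_{\zeta_i}$, the ellipsoids $Q_i(c_0)$ have bounded overlap, $\omega_i$ has support in $Q_i(\epsilon)$, and $|d\omega_i|_\zeta\lesssim1$. The number $\epsilon$ is fixed in the next proof.

\begin{proposition}\label{theta}
Let $F$ be an entire $\C^m$-valued function and let $\Phi_i$ be holomorphic in $Q_i(\kappa)$ with $F-\Phi_i$ in $\sK$. There are smooth forms $\Theta'$ and $\Theta''$, with values in $\C[z]^m_e$ and $\K_e$ respectively, such that $\Theta=\Theta'+\Theta''$ satisfies
\begin{equation*}
\nabla\Theta=0,\qquad\Theta_0(z,z)=F(z),\qquad\|\Theta'\|^2\lesssim\sum_i\int_{Q_i(\kappa)}|\Phi_i|^2\nu.
\end{equation*}
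Here $e$ depends only on $n,m,d$. If all $\Phi_i$ vanish, then $\Theta'=0$ and $\|\Theta''\|^2\lesssim\int|F|^2\nu$.
\end{proposition}

\begin{proof}
Let $a_i$ be the supremum of $|\Phi_i|\nu^{1/2}$ over $Q_i(\kappa/2)$. By \eqref{slow2}, $\nu^{1/2}|e^{x_i\cdot\zeta}|$ is comparable to a constant in $Q_i(\kappa)$, where $x_i=x(\re\zeta_i)$. The mean value inequality for $e^{-x_i\cdot\zeta}\Phi_i$ thus gives
\begin{equation}\label{mean}
a_i^2\,|Q_i(\kappa)|\lesssim\int_{Q_i(\kappa)}|\Phi_i|^2\nu.
\end{equation}

For $0\leq k\leq n$ and each tuple $I=(i_0,\ldots,i_k)$ such that the $Q_{i_\ell}(\epsilon)$ have a common point, we construct holomorphic $k$-forms $\theta_I=\theta'_I+\theta''_I$ in $Q_{i_0}(\kappa_k)$. Here $\theta_I''$ takes values in $\K$, and
\begin{equation}\label{cech}
D\theta_i=F,\qquad D\theta_{i_0\ldots i_k}=\sum_{\ell=0}^k(-1)^\ell\theta_{i_0\ldots\widehat{i_\ell}\ldots i_k},\qquad
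|\theta'_I|_\zeta\,\nu^{1/2}\lesssim\sum_\ell a_{i_\ell}.
\end{equation}
Set $\kappa_{-1}=\kappa/2$. Assume that the forms of degree less than $k$ are constructed, and let $\Xi$ be the right-hand side of the equation for $D\theta_I$. If $\epsilon$ is much smaller than $\kappa_{k-1}$, then $\Xi$ is defined in $Q_{i_0}(\kappa_{k-1}/5)$, by Lemma~\ref{geom} (c). It is $D$-closed, and it splits as $\Xi'+\Xi''$; for $k=0$ the splitting is $F=\Phi_i+(F-\Phi_i)$. We multiply by $e^{-x_{i_0}\cdot\zeta}$, apply Lemma~\ref{koszul} (b) in this ellipsoid, and multiply back. This gives $\theta_I$ with $\kappa_k=c\kappa_{k-1}/5$. The numbers $\kappa_k$ do not depend on $\epsilon$, so we can fix $\epsilon$ much smaller than $\kappa_n$.

Set
\begin{equation*}
\Theta_k=(-1)^{k(k+1)/2}\sum_I\omega_{i_0}\debar\omega_{i_1}\wedge\cdots\wedge\debar\omega_{i_k}\wedge\theta_I,
\end{equation*}
and define $\Theta'_k$ and $\Theta''_k$ in the same way. Since $\sum\omega_i=1$ and $\sum\debar\omega_i=0$, only the term $\ell=0$ in \eqref{cech} contributes to $\delta\Theta_k$, and we get $\delta\Theta_k=\debar\Theta_{k-1}$. As $\debar\Theta_n=0$ for degree reasons, $\nabla\Theta=0$. Clearly $\Theta_0(z,z)=F(z)$.

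The estimate of $\Theta'$ follows from \eqref{mean}, \eqref{cech}, and the bounded overlap. If all $\Phi_i$ vanish, then Lemma~\ref{koszul} gives the estimate in \eqref{cech} for $\theta''_I$, with $a_i$ defined by $F$ instead of $\Phi_i$. The last claim follows.
\end{proof}

By \eqref{rep} and Proposition~\ref{theta} we obtain, for $|z|<R$, the division-interpolation formula
\begin{equation}\label{formula}
F(z)=\int(\Theta'\wedge g\wedge g^R)_n+\int(\Theta''\wedge g\wedge g^R)_n.
\end{equation}
The last term is a section of $\sK$, since it is a combination of a basis of $\K_e$ with holomorphic coefficients. The forms $\Theta'$ and $\Theta''$ play the roles of the currents $HR\,F$ and $f_1(z)HU\,F$ in the division formulas of \cite{AW} and \cite{SK}.

\section{Proof of Theorems~\ref{main}, \ref{interpol}, \ref{fund}, and \ref{criterion}}

If $\vartheta$ is a row of $r$ test functions in $\Omega$, we let $P^t\vartheta$ be the test function with transform $\hat\vartheta P$, so that $\int(P^t\vartheta)u=\int\vartheta\,P(\partial)u$. Recall that a locally uniform limit of sections of $\sK$ is a section of $\sK$.

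\begin{proof}[Proof of Theorem~\ref{interpol}]
By Cartan's Theorem~B, $\phi$ has an entire representative $F$. Each $Q_i(\kappa)$ is contained in some $V_j$, and we use the corresponding $\Phi_j$ in Proposition~\ref{theta}. Since the $Q_i(\kappa)$ have bounded overlap, $\|\Theta'\|^2\lesssim\sum_j\int_{V_j}|\Phi_j|^2\nu$. Let $R\to\infty$ in \eqref{formula}. By Lemma~\ref{synth} the first term tends to $\hat h$, where $\|h\|_{1/w}\lesssim\|\Theta'\|$, and so $F-\hat h$ is a section of $\sK$. The converse statement is Lemma~\ref{planch}.
\end{proof}

\begin{proposition}\label{decomp}
Let $h\in L^2(\Omega,1/w)$. If $\hat h$ is a section of $\sK$, then $h=\int h_\eta\,d\lambda$, where $h_\eta$ has support in $M_\eta$ and annihilates the $L^2$-solutions of $P(\partial)v=0$ near $M_\eta$, and
\begin{equation*}
\int\|h_\eta\|^2_{1/w}\,d\lambda\lesssim\|h\|_{1/w}^2.
\end{equation*}
Moreover, $\hat h$ is a section of $\sK$ if and only if $\int hv=0$ for all solutions $v\in L^2(\Omega,w)$ of $P(\partial)v=0$.
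\end{proposition}

\begin{proof}
Apply Proposition~\ref{theta} with $F=\hat h$ and $\Phi_i=0$. By Lemma~\ref{planch}, $\|\Theta''\|\lesssim\|h\|_{1/w}$, and the first claim follows from \eqref{formula} and Lemma~\ref{synth}. If $v\in L^2(\Omega,w)$, then $\int hv=\int\big(\int h_\eta v\big)d\lambda$, where the double integral converges absolutely by \eqref{overlap}. Thus $h$ annihilates all solutions.

Conversely, the space of solutions is the annihilator of the functions $P^t\vartheta$. If $h$ annihilates all solutions, it is therefore a limit in $L^2(\Omega,1/w)$ of such functions, and so $\hat h$ is a section of $\sK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $f=P(\partial)u_0$ for some $u_0\in L^2(\Omega,w)$. Then $v_j=u_0-u_j$ solves the homogeneous system in $U_j$. Let $j(\eta)$ be the least $j$ such that $M_\eta\subset U_j$. We apply Proposition~\ref{decomp} to $h=P^t\vartheta$. Since $h_\eta$ annihilates $v_{j(\eta)}$,
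\begin{equation*}
\int\vartheta f=\int hu_0=\int\Big(\int h_\eta u_{j(\eta)}\Big)d\lambda(\eta).
\end{equation*}
By \eqref{overlap} we have
\begin{equation*}
\int\Big(\int_{M_\eta}|u_{j(\eta)}|^2w\Big)d\lambda(\eta)\lesssim\sum_j\int_{U_j}|u_j|^2w=:E^2.
\end{equation*}
Hence $|\int\vartheta f|\lesssim E\,\|P^t\vartheta\|_{1/w}$, and the Hahn--Banach theorem gives a solution $u$ with $\|u\|_w\lesssim E$.

In the general case we may assume that $0\in\Omega$. For $1/2\leq s<1$, let $B^s_x$ and $w_s$ be defined by $\Omega_s=s\Omega$ and the restriction of $\psi$. Then $B_x^s\subset B_x$, and $w_s$ increases to $w$ as $s\to1$. The constant in the first part of the proof can be chosen independent of $s$; in case (B) this follows by dilation.

Fix $s$. By Lemma~\ref{geom} (b) there is a $\kappa'>0$, depending only on $n$ and $\kappa$, such that $x'+\kappa'B_{x'}$ is in the interior of $x+(\kappa/2)B_x$ for all $x'$ close to $x$. By compactness there are open sets $U_j'\Subset U_j$, only finitely many of them non-empty, such that each $x+\kappa'B_x$ with $x\in\Omega_s$ is contained in some $U'_j$.

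Let $f^\epsilon$ and $u_j^\epsilon$ be standard regularizations by convolution. For small $\epsilon$ we have $P(\partial)u_j^\epsilon=f^\epsilon$ in $U_j'$. Since $f$ is locally in the range of $P(\partial)$, it is compatible, and so is $f^\epsilon$. By the classical existence theorem, \cite[Theorem~7.6.13]{Hscv}, $f^\epsilon=P(\partial)u_0$ for some smooth $u_0$ in a convex neighborhood of $\overline{\Omega}_s$. The first part of the proof thus gives a solution of $P(\partial)u=f^\epsilon$ in $\Omega_s$ with
\begin{equation*}
\int_{\Omega_s}|u|^2w_s\leq C\sum_j\int_{U_j'}|u_j^\epsilon|^2w.
\end{equation*}
We obtain the theorem by taking weak limits, first as $\epsilon\to0$ and then as $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fund}]
If $\mu_j\in\N_j$, then by Lemma~\ref{planch} and the bounded overlap,
\begin{equation*}
\sum_j\Big|\int_{V_j}\hat h\,\mu_j\Big|\lesssim\|h\|_{1/w}\Big(\sum_j\int_{V_j}|\mu_j|^2/\nu\Big)^{1/2}.
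\end{equation*}
By duality the series converges in $L^2(\Omega,w)$, with the asserted bound, and its sum is a solution.

Conversely, let $u\in L^2(\Omega,w)$ be a solution. Let $X_j$ be the quotient of $L^2(V_j,\nu)^m$ by the closed subspace of sections of $\sK$. Its dual is $\N_j$ with the norm of $L^2(V_j,1/\nu)$. Given $h\in L^2(\Omega,1/w)$, Theorem~\ref{interpol} provides an $h'$ such that $\hat h-\hat h'$ is a section of $\sK$ and $\|h'\|^2_{1/w}\lesssim\sum_j\|\hat h\|^2_{X_j}$. By Proposition~\ref{decomp}, $\int hu=\int h'u$. Hence
\begin{equation*}
\Big|\int hu\Big|\lesssim\|u\|_w\Big(\sum_j\|\hat h\|^2_{X_j}\Big)^{1/2}.
\end{equation*}
By the Hahn--Banach theorem there are $\mu_j\in\N_j$ with $\sum_j\int|\mu_j|^2/\nu\lesssim\|u\|_w^2$ such that $\int hu=\sum_j\int\hat h\,\mu_j$ for all $h$. This is the desired representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
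Let $\nu_0$ and $\nu_1$ correspond to $w_0$ and $w_1$, so that $\nu_1=\nu_0/\tau(x)^2$. Let $\K_1\subset\C[\zeta]^r$ be the module of rows $a$ with $aP=0$. By flatness, the sheaf $\sK_1$ that it generates consists of the holomorphic rows $a$ with $aP=0$. The compatible $f$ are the solutions of the system defined by $\K_1$.

Assume (ii), and let $\vartheta$ be a test function and $F=\hat\vartheta P$. Apply Lemma~\ref{uniform} to $e^{-x_i\cdot\zeta}F$ in $Q_i(c_0/2)$, and then apply (ii) to the polynomials that occur. For a fixed small $\kappa'$ we get holomorphic rows $a_i$ in $Q_i(\kappa')$ such that
\begin{equation*}
a_iP=F,\qquad\int_{Q_i(\kappa')}|a_i|^2\nu_1\lesssim\int_{Q_i(c_0)}|F|^2\nu_0.
\end{equation*}
Here we choose the points $\zeta_i$ with $\epsilon$ much smaller than $\kappa'$, so that the sets $V_i=Q_i(\kappa')$ are as in Theorem~\ref{interpol}. The $a_i$ represent the class of $\hat\vartheta$ modulo $\sK_1$. By Theorem~\ref{interpol} for $\K_1$ and Lemma~\ref{planch}, there is an $h$ such that $\hat h-\hat\vartheta$ is in $\sK_1$ and
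\begin{equation}\label{dualest}
\|h\|_{1/w_1}\lesssim\|P^t\vartheta\|_{1/w_0}.
\end{equation}
If $f\in L^2(\Omega,w_1)$ is compatible, then $\int\vartheta f=\int hf$ by Proposition~\ref{decomp}. Thus $|\int\vartheta f|\lesssim\|f\|_{w_1}\|P^t\vartheta\|_{1/w_0}$, and (i) follows from the Hahn--Banach theorem.

Assume (i). By the open mapping theorem we can choose $u$ with $\|u\|_{w_0}\lesssim\|f\|_{w_1}$. Hence $|\int\vartheta f|\lesssim\|f\|_{w_1}\|P^t\vartheta\|_{1/w_0}$ for all compatible $f$. By the Hahn--Banach theorem and Proposition~\ref{decomp}, there is for each $\vartheta$ an $h$ that satisfies \eqref{dualest} and $\hat hP=\hat\vartheta P$.

Fix $\zeta$ and $p=a_0P\in\K$ of degree at most $d'$, where $a_0$ is a polynomial row. Let
\begin{equation*}
k(y)=(\det S)^{-1}e^{-y\cdot\zeta}\chi(S^{-1}(y-x)),\qquad\vartheta=a_0(-\partial)k.
\end{equation*}
Since $c_1\leq1$ we have $|\hat k(z)|\approx e^{x\cdot\re(z-\zeta)}$ in $Q_\zeta(1)$. Moreover $P^t\vartheta=p(-\partial)k$, so by the computation in \eqref{packet} and by \eqref{slow1},
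\begin{equation*}
\|P^t\vartheta\|^2_{1/w_0}\lesssim\nu_0(\zeta)(\det S)^{-2}\sup_{Q_\zeta(1)}|p|^2.
\end{equation*}
The row $a=\hat h/\hat k$ satisfies $aP=p$. By \eqref{slow2}, the mean value inequality, and Lemma~\ref{planch},
\begin{equation*}
\nu_1(\zeta)(\det S)^{-2}\sup_{Q_\zeta(c_0/2)}|a|^2\lesssim\int|\hat h|^2\nu_1\lesssim\|h\|^2_{1/w_1}.
\end{equation*}
Together with \eqref{dualest} this gives (ii).
\end{proof}

\begin{example}
Let $P$ be homogeneous of degree $d$ and of constant rank on $\C^n\setminus\{0\}$, cf.\ \cite{GS}. Let $\Omega$ be any bounded convex domain and let $w$ be admissible with $\psi=0$. For every compatible $f\in L^2(\Omega,\varrho^{2d}w)$ there is a solution with
\begin{equation*}
\int_\Omega|u|^2w\leq C\int_\Omega|f|^2\varrho^{2d}w.
\end{equation*}
Indeed, let $|\zeta|\geq1$. By homogeneity there is a holomorphic matrix $\sigma$ in a ball of radius $c|\zeta|$ about $\zeta$ such that $P\sigma P=P$ and $|\sigma|\lesssim|\zeta|^{-d}$. By \eqref{crude} this ball contains $Q_\zeta(\kappa)$ for small $\kappa$, and $|\zeta|^{-1}\lesssim\varrho(x)$. Thus (ii) holds with $a=p\sigma$. For $|\zeta|\leq1$ it holds since $\K_{d'}$ has finite dimension.
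\end{example}

\begin{example}
Let $P$ be any scalar polynomial of degree $d$ and let $\Omega$ be strongly convex. Then $B_x\subset C\sqrt{\varrho(x)}\,\B$, so $Q_\zeta(1)$ contains a ball of radius $c\varrho(x)^{-1/2}$, and the supremum of $|P|$ over it is $\gtrsim\varrho(x)^{-d/2}$. For polynomials of bounded degree, $\sup|a|\sup|P|\lesssim\sup|aP|$ on every ellipsoid. Thus (ii) holds with $\tau=\varrho^{d/2}$, and for each $\alpha>0$ we can solve \eqref{system} with
\begin{equation*}
\int_\Omega|u|^2\varrho^\alpha\leq C\int_\Omega|f|^2\varrho^{\alpha+d}.
\end{equation*}
\end{example}

We conclude with the unweighted estimate. We say that $P$ is \emph{elliptic} if its homogeneous part of degree $d$ is injective at each point of $\R^n\setminus\{0\}$.

\begin{corollary}\label{elliptic}
If $\Omega$ is strongly convex and $P$ is elliptic, then Theorem~\ref{main} holds with $\psi=0$ and $w=1$, with a constant that depends on $\Omega$, $P$, and $\kappa$.
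\end{corollary}

\begin{proof}
We may assume that $\kappa$ is small, and we take $\epsilon$ much smaller than $\kappa$. By Lemma~\ref{geom} (b) and \cite[Theorem~1.4.10]{H1} there are points $y_i$ such that the sets $y_i+\kappa B_{y_i}$ have bounded overlap, and a partition of unity $\{\omega_i\}$ such that $\omega_i$ has support in $y_i+\epsilon B_{y_i}$ and $|d\omega_i|\lesssim1/\varrho$. Choose $j(i)$ with $y_i+\kappa B_{y_i}\subset U_{j(i)}$ and set $u_0=\sum\omega_iu_{j(i)}$. Then $\int_\Omega|u_0|^2\lesssim E^2:=\sum_j\int_{U_j}|u_j|^2$.

In the interior $W_i$ of $y_i+2\epsilon B_{y_i}$ the function
\begin{equation*}
u_i'=u_{j(i)}-u_0=\sum_k\omega_k\,(u_{j(i)}-u_{j(k)})
\end{equation*}
solves $P(\partial)u_i'=f-P(\partial)u_0$. The differences $u_{j(i)}-u_{j(k)}$ solve the homogeneous system. The interior elliptic estimate on balls of radius $c\varrho$ therefore gives
\begin{equation*}
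\sum_i\int_{W_i}\big(|u_i'|^2+|du_i'|^2\big)\varrho^2\lesssim E^2.
\end{equation*}
Apply Theorem~\ref{main}, with $w=\varrho^2$ and the covering $\{W_i\}$, to the system $P(\partial)u'=f-P(\partial)u_0$, $du'-u''=0$ for the pair $(u',u'')$. We get a solution with $\int(|u'|^2+|du'|^2)\varrho^2\lesssim E^2$. By Hardy's inequality, $\int_\Omega|u'|^2\lesssim E^2$, and $u=u_0+u'$ is the desired solution.
\end{proof}

\end{document}
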